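# Gromov–Hausdorff Limits of Closed Surfaces of Unbounded Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Dott's description of the Gromov–Hausdorff limits of closed length surfaces from bounded to growing genus, and we show that the admissible rates of growth are sharp.

## 1 Introduction

By a theorem of Cassorla, every compact length space is a Gromov–Hausdorff limit of closed surfaces with length metrics (cf. [2]). If the genus stays bounded, the limits are very special: Dott proved that they arise from generalized cactoids by finitely many identifications of points (cf. [4]). How fast may the genus grow, compared with the speed of convergence, before this description breaks down? We determine the critical rate and describe the limits that occur below it.

All homology and cohomology groups have coefficients in $\mathbb Z_2$. A *length surface* is a connected surface with a length metric, and the *connectivity number* of a closed surface is $c(S)=\dim H_1(S)$. For a compact length space $X$ and $c\in\mathbb N_0$ we put
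$$e_c(X)=\inf\{d_{GH}(X,S): S\text{ is a closed length surface with }c(S)\le c\}.$$
These numbers decrease to zero, and Dott's results concern the case in which one of them vanishes. He shows, for instance, that $\dim X\le 2$ in this case. By our first theorem, $\liminf c^{1/3}e_c(X)=0$ is enough for this conclusion.

**Theorem 1.1.** Let $X$ be a compact length space of covering dimension at least $n\ge3$. Then there is $a>0$ with $e_c(X)\ge a\,c^{-1/n}$ for all $c\ge1$. For the cube $[0,1]^n$ with the $\ell^1$-metric one has $e_c=O(c^{-1/n})$.

The main result requires some terminology. A set is *cyclicly connected* if any two of its points lie on a Jordan curve in it. The *maximal cyclic subsets* of a Peano space are its inclusion-maximal cyclicly connected subsets with more than one point. If each of them is a closed surface, and all but finitely many are spheres, the space is a *generalized cactoid*. A *metric 2-point identification* is the metric quotient by one pair of distinct points.

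**Definition.** The class $\mathcal D(c)$ consists of the spaces obtained by $k\ge 0$ successive metric 2-point identifications from a geodesic generalized cactoid whose maximal cyclic subsets have total connectivity number at most $c-2k$. We put $\mathcal D=\bigcup_c\mathcal D(c)$.

Dott's main theorem says that $e_c(X)=0$ if and only if $X\in\mathcal D(c)$.

Let $b(X)\in\mathbb N_0\cup\{\infty\}$ be the dimension of the space of classes in $H^1(X)$ that vanish on all sufficiently small loops. If $X$ is semi-locally simply connected, this is the first Betti number and it is finite. A *monotone map* is a continuous surjection with connected fibres.

**Main Theorem.** Let $X$ be a compact length space for which the numbers
$$E_c=\sum_{c\le j<2b(X)}e_j(X)+\liminf_{j\to\infty}\,j\,e_j(X)$$
are finite. Then for every $c\in\mathbb N_0$ there are a space $Y_c\in\mathcal D(c)$ and a monotone 1-Lipschitz map $\pi_c\colon X\to Y_c$ such that:

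1) The distortion of $\pi_c$ is at most $100E_c$.
2) The union of the fibres of $\pi_c$ with more than one point has one-dimensional Hausdorff measure at most $1000E_c$.
3) $\pi_c$ is the composition of $\pi_{c+1}$ with a monotone 1-Lipschitz map $Y_{c+1}\to Y_c$.

If $e_c(X)=0$, then $E_c=0$ and $\pi_c$ is an isometry. This case is Dott's description of the limits, and we use his theorem in the proof. The case of spheres goes back to Whyburn [14], and Dott has also treated surfaces with boundary [5]. These results assume bounded topology. On the quantitative side, Mémoli, Okutan and Wang [11] study the analogous approximation numbers for graphs and compare them with Reeb quotients, with constants that depend on the Betti numbers. Katz [10] bounds the distance from a surface to a graph from below. The constants above are absolute, and we have not tried to optimize them.

The next two results answer the opening question. If $b(X)$ is finite, Dott's conclusion survives unchanged when the genus is $o(1/\varepsilon)$ at distance $\varepsilon$.

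**Corollary 1.2.** For a compact length space $X$ the following are equivalent:

1) $b(X)<\infty$, and there are closed length surfaces $S_n$ with $(1+c(S_n))\,d_{GH}(X,S_n)\to0$.
2) $X\in\mathcal D$.

In this case $X\in\mathcal D(2b(X))$.

Without a condition on $b(X)$, new spaces such as the Hawaiian earring appear. For summable errors we classify them up to homeomorphism.

**Theorem 1.3.** For a compact metrizable space $X$ the following are equivalent:

1) $X$ carries a length metric with $\sum_c e_c(X)<\infty$.
2) $X$ is homeomorphic to the inverse limit of a sequence in $\mathcal D$ with monotone bonding maps.
3) For every sequence $(a_c)$ of positive numbers, $X$ carries a length metric with $e_c(X)\le a_c$ for all $c$.

The rate in Corollary 1.2, the summability in Theorem 1.3 and the tail sum in the Main Theorem are sharp in the following sense.

**Proposition 1.4.** Let $(a_c)$ be a non-increasing sequence of positive numbers tending to zero.

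1) There is a simply connected compact length space $X\notin\mathcal D$ with $e_c(X)\le 2/c$ for all $c\ge2$.
2) If $\sum a_c=\infty$, there is a compact length space $X$ with $e_c(X)\le a_c$ for all $c$ that does not satisfy the conditions of Theorem 1.3.
3) If $\sum a_c<\infty$, there is a compact length space $X$ with $e_c(X)\le a_c$ for all $c$ such that every monotone 1-Lipschitz map from $X$ onto a space in $\mathcal D(c)$ has distortion at least $\frac12\sum_{j>c}a_j$.

Section 2 collects the results we quote. Section 3 contains the central step: a surface that is close to a surface of smaller connectivity number has a small handle or cross-cap, and this remains true after a graph has been collapsed. In Section 4 we deduce the Main Theorem and Corollary 1.2, and we prove Theorem 1.1. Section 5 contains the constructions for Theorem 1.3 and Proposition 1.4.

## 2 Preliminaries

### 2.1 Gromov–Hausdorff Convergence

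Our reference for metric geometry is [1]. If $d_{GH}(X,Y)<\varepsilon$, there is a correspondence of distortion less than $2\varepsilon$. Choosing a partner for each point gives a map $X\to Y$ of distortion less than $2\varepsilon$ with $2\varepsilon$-dense image. Compact limits of length spaces are length spaces. We always give $\mathbb R^m$ the maximum norm, so that Lipschitz maps into it extend with the same constant.

**Theorem 2.1** (cf. [4, Main Theorem and Theorem 1.1]). A compact length space is a limit of closed length surfaces of connectivity number $c$ if and only if it belongs to $\mathcal D(c)$. Such a space has a finitely generated fundamental group.

Hence $\mathcal D(c)$ is closed. Since $\mathcal D(c)\subset\mathcal D(c+1)$, the number $e_c(X)$ is the distance from $X$ to $\mathcal D(c)$. A finite connected metric graph with first Betti number $k$ arises from a tree by $k$ identifications, so it belongs to $\mathcal D(2k)$.

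**Theorem 2.2** (cf. [12, Theorem 1.1]). Every closed length surface is a Gromov–Hausdorff limit of polyhedral surfaces homeomorphic to it.

### 2.2 Monotone Maps and Dimension

We use three standard facts (cf. [15]). Under a monotone map of compact metric spaces, preimages of connected sets are connected. A monotone image of an arc is an arc or a point. Every Jordan curve in a Peano space lies in a maximal cyclic subset.

The next two results are needed only for Theorem 1.1.

**Theorem 2.3** (cf. [8, Theorem VI.2]). If a compact metric space $X$ has dimension at least $n$, there is a continuous map $X\to\mathbb R^n$ such that every continuous map sufficiently close to it takes the value $0$.

**Theorem 2.4** (cf. [9, Theorem 2]). There is an absolute constant $C$ with the following property. If a geodesic space admits a continuous injection into the plane and $s>0$, then it has a cover by sets of diameter at most $Cs$ such that every closed $s$-ball meets at most three of them.

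### 2.3 Graphs in Closed Surfaces

Let $(S,d)$ be a closed polyhedral surface. Its intersection form $\alpha\cdot\beta$ on $H_1(S)$ is symmetric and non-degenerate. We use it to identify $H_1(S)$ with $H^1(S)$.

A *graph* $K\subset S$ is a finite, possibly empty, union of non-degenerate straight segments. We write $|K|$ for its length. For a polygonal path $\gamma$, let $\ell_K(\gamma)$ be the length that $\gamma$ travels outside $K$. Minimizing $\ell_K$ defines a pseudometric $d_K\le d$, and $S/K$ denotes the associated metric space. Thus each component of $K$ is collapsed to its own point.

The 1-Lipschitz function $d(x,\cdot)$ maps every path from $x$ to $y$ onto a set containing $[0,d(x,y)]$. Therefore
$$r\le d_K(x,y)+|K\cap\bar B_r(x)|\qquad\text{for }0\le r\le d(x,y).\tag{2.1}$$

**Notation.**

- $V_K$ is the image of $H_1(K)$ in $H_1(S)$.
- $r(K)$ is the rank of the intersection form restricted to $V_K$.
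- $c(S,K)=c(S)-r(K)$.

## 3 Topology via Short Loops

In this section $S$ is a closed polyhedral surface and $K\subset S$ is a graph.

### 3.1 Collapsing a Graph

**Lemma 3.1.** The space $S/K$ belongs to $\mathcal D(c(S,K))$.

*Proof.* We may assume that $K$ has $m\ge1$ components. Cut $S$ open along $K$ and collapse each of the resulting $q$ boundary circles to a point. This gives closed length surfaces $S_1,\dots,S_p$ with $q$ marked points in total. We recover $S/K$ by identifying the marked points that belong to the same component of $K$, since both metrics are given by minimizing $\ell_K$.

This takes $q-m$ identifications. As $S/K$ is connected, we can first perform $p-1$ of them so as to obtain a successive wedge sum of the $S_i$. This is a generalized cactoid with maximal cyclic subsets $S_i$, and $k=q-m-p+1$ identifications remain.

Let $N$ be a regular neighbourhood of $K$, and let $\hat N$ be the union of the $m$ closed surfaces obtained by capping its $q$ boundary circles. The group $H_1(N)$ maps onto both $V_K$ and $H_1(\hat N)$, preserving intersection numbers. Hence $\dim H_1(\hat N)=r(K)$. Adding the Euler characteristics of $N$ and of its closed complement gives
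$$2-c(S)=\bigl(2m-r(K)-q\bigr)+\Bigl(2p-\sum c(S_i)-q\Bigr).$$
This says that $\sum c(S_i)+2k=c(S,K)$. ∎

### 3.2 Transfer of Cohomology Classes

Moving loops between nearby spaces by subdivision is a standard device (cf. [13]). Cup products at a given scale have been used to bound Gromov–Hausdorff distances in [3]. We need the following version of these ideas.

**Lemma 3.2.** Let $Z$ be a compact length space with $d_{GH}(Z,S)<\varepsilon$. Let $H\subset H^1(S)$ consist of the classes that vanish on all polygonal loops of length less than $15\varepsilon$. Then there is an injective linear map $T\colon H\to H^1(Z)$ such that:

1) Each $T\alpha$ vanishes on all loops of diameter less than $3\varepsilon$.
2) Suppose that $\alpha\in H$ vanishes on the loops in an open set $O$, that $\beta\in H$ vanishes on the loops in an open set $O'$, and that every open $5\varepsilon$-ball of $S$ lies in $O$ or in $O'$. Then $T\alpha\smile T\beta=0$.

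*Proof.* Fix a correspondence of distortion less than $2\varepsilon$, and let $f(z)\in S$ be a partner of $z\in Z$. Given $\alpha\in H$, choose polygonal paths $p_x$ from a base point to all $x\in S$. For $d(x,y)<5\varepsilon$ put
$$a(x,y)=\alpha(p_x\,\sigma\,p_y^{-1}),$$
where $\sigma$ is a polygonal path from $x$ to $y$ of length less than $5\varepsilon$. Since $\alpha\in H$, this does not depend on $\sigma$, and $a(x,y)+a(y,w)=a(x,w)$ whenever all three terms are defined.

The singular simplices of diameter less than $3\varepsilon$ compute the cohomology of $Z$ (cf. [7, Proposition 2.21]). Assigning $a(f(z),f(z'))$ to such a 1-simplex from $z$ to $z'$ defines a cocycle. Let $T\alpha$ be its class. If points $z_i$ divide a loop into arcs of diameter less than $3\varepsilon$, then the value of $T\alpha$ on this loop is the value of $\alpha$ on a closed broken geodesic through the $f(z_i)$. So $T\alpha$ does not depend on the paths $p_x$, the map $T$ is linear, and 1) holds.

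To prove injectivity, let $\sigma$ be a polygonal loop with $\alpha(\sigma)=1$. Divide it by points $x_i$ into arcs of length less than $\varepsilon$, and choose partners $z_i$ of the $x_i$. Then
$$d_Z(z_i,z_{i+1})<3\varepsilon,\qquad d(x_i,f(z_i))<2\varepsilon,\qquad d(f(z_i),f(z_{i+1}))<5\varepsilon.$$
Thus a broken geodesic through the $f(z_i)$ differs from $\sigma$ by loops of length less than $10\varepsilon$. Hence $T\alpha$ takes the value $1$ on a broken geodesic through the $z_i$.

For 2), choose $p_x$ for $x\in O$ as a fixed path to the component of $x$ in $O$, followed by a path in that component. Then $a(x,y)=0$ whenever a geodesic from $x$ to $y$ lies in $O$. Choose the function $a'$ for $\beta$ and $O'$ in the same way. On a small 2-simplex with vertices $z_0,z_1,z_2$, the cup product has the value
$$a(f(z_0),f(z_1))\,a'(f(z_1),f(z_2)).$$
Both geodesics involved lie in $B_{5\varepsilon}(f(z_1))$, so one of the factors is zero. ∎

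### 3.3 Finding a Small Handle

**Proposition 3.3.** Let $Z$ be a compact length space with $d_{GH}(Z,S)<\varepsilon$. Assume one of the following:

1) $2b(Z)<c(S,K)$.
2) $Z$ is a closed surface with $c(Z)<c(S,K)$.

Then there is a graph $K'\supset K$ with $|K'|\le|K|+100\varepsilon$ and $c(S,K')<c(S,K)$.

*Proof.* Call a polygonal loop $\gamma$ *short* if $\ell_K(\gamma)\le50\varepsilon$. Let $V\subset H_1(S)$ be spanned by the short loops. Then $V_K\subset V$, and $V^\perp$ lies in the space $H$ of Lemma 3.2.

For each component $K_i$ of $K$, choose a complement $W_i$ of the radical of the form on $V_{K_i}$. The spaces $V_{K_i}$ are mutually orthogonal. Hence $W=\bigoplus W_i$ is non-degenerate and has dimension $r(K)$. Let $P$ be the orthogonal projection of $H_1(S)$ onto $W^\perp$, and put $U=P(V)$. Then $V=W\oplus U$, and therefore
$$\dim U+\dim V^\perp=c(S,K).\tag{3.1}$$

Suppose that there are short loops $\gamma,\gamma'$, possibly equal, with $P[\gamma]\cdot P[\gamma']=1$. Put $K'=K\cup\gamma\cup\gamma'$. Then $V_{K'}$ contains the orthogonal sum of $W$ and the span of $P[\gamma],P[\gamma']$. Thus $r(K')>r(K)$, and $K'$ is as required.

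Otherwise the form vanishes on $U$, so $U\subset V^\perp$. We show that this contradicts each of the two assumptions.

By Lemma 3.2 we have $\dim V^\perp\le b(Z)$. So (3.1) gives $c(S,K)\le2b(Z)$, which contradicts 1).

To contradict 2), it suffices to prove that
$$T\alpha\smile T\beta=0\qquad\text{for all }\alpha\in U,\ \beta\in V^\perp.\tag{3.2}$$
Indeed, the cup product on the closed surface $Z$ is non-degenerate and $T$ is injective. So (3.2) implies $\dim U+\dim V^\perp\le c(Z)$, that is, $c(S,K)\le c(Z)$.

We may assume that $\alpha=P[\gamma]$ for a short loop $\gamma$. Let $A$ be the union of $\gamma$ and the components of $K$ that it meets. If $\gamma$ misses $K_i$, the orthogonal projection of $[\gamma]$ to $W_i$ is zero. Hence $\alpha$ is represented by a cycle in $A$, and so it vanishes on all loops in $O=S\setminus A$.

Put $O'=\{x:d_K(x,\gamma)<10\varepsilon\}$. Since $d_K(\cdot,\gamma)$ vanishes on $A$, every open $5\varepsilon$-ball lies in $O$ or in $O'$. By Lemma 3.2, it remains to show that $\beta$ vanishes on every polygonal loop $\sigma$ in $O'$.

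Divide $\sigma$ into arcs of length at most $5\varepsilon$. Join the $i$-th division point to a point $\gamma(t_i)$ by a path with $\ell_K<10\varepsilon$. On one of the two arcs of the parameter circle between $t_i$ and $t_{i+1}$, the loop $\gamma$ has $\ell_K\le25\varepsilon$. This part of $\gamma$, the two joining paths and the arc of $\sigma$ form a short loop. The chosen parts of $\gamma$ together represent a multiple of $[\gamma]$. Hence $[\sigma]\in V$, and $\beta\cdot[\sigma]=0$. ∎

## 4 The Limit Spaces

### 4.1 Monotone Quotients

*Proof of the Main Theorem.* Write $e_j=e_j(X)$, $b=b(X)$ and $\varepsilon_N=e_N+N^{-2}$. We let $N\to\infty$ along a sequence on which $Ne_N$ tends to its lower limit. By Theorem 2.2 there are closed polyhedral surfaces $S_N$ with $c(S_N)\le N$ and $d_{GH}(X,S_N)<\varepsilon_N$.

*The graphs.* We construct graphs
$$\emptyset=K_{N,N}\subset K_{N,N-1}\subset\dots\subset K_{N,0}\subset S_N$$
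with $c(S_N,K_{N,j})\le j$. If $c(S_N,K_{N,j+1})\le j$, we put $K_{N,j}=K_{N,j+1}$. Otherwise this number equals $j+1$, and we apply Proposition 3.3 as follows.

- If $j\ge2b$, we take $Z=X$ and $\varepsilon=\varepsilon_N$.
- If $j<2b$, we take $\varepsilon=e_j+\varepsilon_N$ and a closed length surface $Z$ with $c(Z)\le j$ and $d_{GH}(Z,S_N)<\varepsilon$.

Adding up the lengths gives $|K_{N,c}|\le100\bigl(\sum_{c\le j<2b}e_j+N\varepsilon_N\bigr)$. Hence
$$\limsup_N|K_{N,c}|\le100E_c.\tag{4.1}$$

*The maps.* Choose maps $f_N\colon X\to S_N$ of distortion less than $2\varepsilon_N$ with $2\varepsilon_N$-dense image. The pseudometrics
$$d_{N,c}(x,y)=d_{K_{N,c}}(f_N(x),f_N(y))$$
satisfy
$$|d_{N,c}(x,y)-d_{N,c}(x',y')|\le d(x,x')+d(y,y')+4\varepsilon_N.$$
By the Arzelà–Ascoli argument, we may pass to a subsequence on which $d_{N,c}$ converges uniformly to a pseudometric $d_c$ for every $c$. The graphs are nested, so (2.1) and (4.1) give
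$$d-100E_c\le d_c\le d_{c+1}\le d.\tag{4.2}$$
Let $Y_c$ be the metric space associated with $d_c$, and let $\pi_c$ be the projection. Then $\pi_c$ is 1-Lipschitz and satisfies 1). Moreover $Y_c$ is the Gromov–Hausdorff limit of the spaces $S_N/K_{N,c}$. By Lemma 3.1 and Theorem 2.1, it belongs to $\mathcal D(c)$.

*The fibres are connected.* Let $d_c(x,y)=0$. There are polygonal paths $\sigma_N$ from $f_N(x)$ to $f_N(y)$ with $\ell_{K_{N,c}}(\sigma_N)\to0$. Divide $\sigma_N$ into arcs of length less than $\varepsilon_N$, and approximate the division points by points of $f_N(X)$. This gives chains from $x$ to $y$ in $X$ with steps at most $7\varepsilon_N$, on which $d_c(x,\cdot)$ tends uniformly to zero. A Hausdorff limit of a subsequence of these chains is connected, contains $x$ and $y$, and lies in their fibre.

So $\pi_c$ is monotone. The fibres of the map $Y_{c+1}\to Y_c$ given by (4.2) are the images under $\pi_{c+1}$ of the fibres of $\pi_c$. This proves 3).

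*The length of the fibres.* Let $\Sigma$ be the set in 2), and let $\delta>0$. For each $x\in\Sigma$, choose another point $y$ in its fibre and a radius $0<r<\min\{\delta,d(x,y)\}$. By the $5r$-covering lemma there are countably many disjoint balls $\bar B_{r_i}(x_i)$ of this kind such that the balls $\bar B_{5r_i}(x_i)$ cover $\Sigma$.

Since $X$ is geodesic, $d(x_i,x_k)>r_i+r_k$ for $i\ne k$. Fix finitely many indices. For large $N$, the balls $\bar B_{r_i}(f_N(x_i))$ are disjoint and $r_i\le d(f_N(x_i),f_N(y_i))$. By (2.1),
$$\sum r_i\le\sum d_{N,c}(x_i,y_i)+|K_{N,c}|.$$
Letting $N\to\infty$ shows that the sum of all radii is at most $100E_c$. The diameters of the covering balls thus add up to at most $1000E_c$. As $\delta$ was arbitrary, 2) follows. ∎

*Proof of Corollary 1.2.* Assume 1). If the numbers $c(S_n)$ are bounded, then $e_j(X)=0$ for large $j$. If not, then $\liminf je_j(X)=0$ follows directly. In both cases $E_{2b(X)}=0$, so $\pi_{2b(X)}$ is an isometry. The converse follows from Theorem 2.1. ∎

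### 4.2 A Dimension Bound

*Proof of Theorem 1.1.* Approximate the map of Theorem 2.3 by a Lipschitz map and rescale. Since small translations are small perturbations, we obtain a 1-Lipschitz map $F\colon X\to\mathbb R^n$ and $\eta>0$ such that the image of every continuous map within $\eta$ of $F$ contains $Q=[-\eta,\eta]^n$.

Let $S$ be a closed polyhedral surface with $c(S)\le c$ and $d_{GH}(X,S)<\varepsilon$. Put $t=\eta/\lceil(c+1)^{1/n}\rceil$ and $\lambda=(3C+4)\varepsilon$, with $C$ as in Theorem 2.4. By Theorem 2.2 it suffices to prove $\lambda\ge t/16$. Suppose that $\lambda<t/16$.

Embed $X$ and $S$ isometrically in one space at Hausdorff distance less than $\varepsilon$, and extend $F$ to a 1-Lipschitz map on it. The cube $Q$ contains $c+1$ disjoint open cubes of radius $t$. Their preimages in $S$ are disjoint, so they carry mutually orthogonal subspaces of $H_1(S)$. The intersection form is non-zero on at most $c$ of these subspaces. Hence for one of the cubes, with centre $p$, all intersection numbers vanish in $O=S\cap\{|F-p|<t\}$. We have $O\ne S$, because $F(X)$ contains the centres of the other cubes.

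Choose a compact polygonal subsurface $R\subset O$ that contains $S\cap\{|F-p|\le t/2\}$. Its components have non-empty boundary and zero intersection form, so they embed in the plane. Apply Theorem 2.4 with $s=3\varepsilon$ to their intrinsic metrics, and let $\{R_i\}$ be the resulting cover of $R$.

Put $A=X\cap\{|F-p|\le t/4\}$, and choose $g\colon A\to S$ with $d(x,g(x))<\varepsilon$. If $x,x'\in A$ and $d(x,x')<\varepsilon$, then a geodesic from $g(x)$ to $g(x')$ has length less than $3\varepsilon$ and stays in $R$. Hence the open $\varepsilon$-neighbourhoods $U_i$ of the sets $g^{-1}(R_i)$ in $A$ form a cover of multiplicity at most three. They have diameter at most $\lambda$.

Take a finite subcover, points $x_i\in U_i$ and a subordinate partition of unity $\varphi_i$. The map $G=\sum\varphi_iF(x_i)$ satisfies $|G-F|\le\lambda$ on $A$, and its image lies in a finite union of triangles. Let $u\colon X\to[0,1]$ be continuous, equal to $1$ where $|F-p|\le t/8$ and equal to $0$ where $|F-p|\ge t/4$. Then $F'=F+u(G-F)$ is continuous on $X$ and within $\lambda$ of $F$, so its image contains $Q$. But $|F'(x)-p|\le t/16$ implies $F'(x)=G(x)$. Thus finitely many triangles cover a cube in $\mathbb R^n$, which is impossible for $n\ge3$.

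For the last assertion, consider the grid graph of mesh $1/m$ in $[0,1]^n$. Its path metric agrees with the $\ell^1$-metric on the vertices, so its distance from the cube is at most $n/m$. It belongs to $\mathcal D(2n(m+1)^n)$. ∎

## 5 Approximation of Inverse Limits

### 5.1 Lifting Length Metrics

**Lemma 5.1.** A length space $Y$ that is homeomorphic to a member of $\mathcal D(c)$ belongs to $\mathcal D(c)$.

*Proof.* Let $q\colon G\to Y$ be the topological quotient map from a generalized cactoid given by the definition of $\mathcal D(c)$. Define $d_G$ by minimizing the length of $q\circ\gamma$ over paths $\gamma$ in $G$.

Let $y\in Y$ and let $r$ be small. Then $q^{-1}(B_r(y))$ is a disjoint union of open neighbourhoods $W_x$ of the points $x\in q^{-1}(y)$, and $q$ is a homeomorphism over $B_r(y)\setminus\{y\}$. For $x'\in W_x$, a geodesic from $y$ to $q(x')$ lifts to a path from $x$ to $x'$. Thus $d_G(x,x')=d_Y(y,q(x'))$ on $W_x$, and $d_G(x,\cdot)\ge r$ outside $W_x$. Since $G$ is connected, $d_G$ is finite, and it is a length metric inducing the topology of $G$. Every geodesic of $Y$ lifts in finitely many pieces, so $Y$ is the metric quotient of $(G,d_G)$. ∎

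The next lemma is modelled on the theorem of Ferry and Okun [6] on monotone maps from smooth manifolds. Its first step is the usual approximation by graphs (cf. [1, Proposition 7.5.5]).

**Lemma 5.2.** Let $f\colon Z\to Y$ be a monotone map of compact length spaces, and let $\eta>0$. Then $Z$ has a length metric $d'$, inducing its topology, with $|d'(x,y)-d_Y(f(x),f(y))|\le\eta$ for all $x,y$.

*Proof.* Fix $\theta>0$. The constants in $O(\theta)$ will be absolute. The distances to the points of a finite $\theta$-net define a map $\iota\colon Y\to\mathbb R^m$ with
$$d_Y(y,y')-2\theta\le|\iota(y)-\iota(y')|\le d_Y(y,y').$$
Choose an $M$-Lipschitz map $g\colon Z\to\mathbb R^m$, with $M\ge 1$, such that $|g-\iota f|\le\theta$. Let $P\subset Z$ be a finite $\theta/M$-net. We take $P$ so dense that any $y,y'\in f(P)$ are joined by a chain in $f(P)$ with steps at most $\theta$ and total length at most $d_Y(y,y')+\theta$. This is possible because a geodesic can be divided into at most $2\operatorname{diam}(Y)/\theta+1$ pieces of length at most $\theta/2$, whose end points can then be moved into $f(P)$.

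*A graph in $Y$.* Join the pairs of points of $f(P)$ at distance at most $\theta$ by geodesics, one after another. Whenever a new geodesic first meets an existing edge, replace its part up to the last meeting with that edge by a subsegment of the edge. This preserves its length. The union is then a finite graph $\Gamma$ with geodesic edges of length at most $\theta$, and we include $f(P)$ among its vertices. Any vertices $v,w$ are joined in $\Gamma$ by a path of length at most $d_Y(v,w)+5\theta$.

*A lift to $Z$.* Choose open balls $B_v$ of radius less than $\theta$ about the vertices, with disjoint closures that meet only incident edges. For each edge $e=vw$, take a closed subarc of its interior with ends in $B_v$ and $B_w$. Let $O_e$ be a connected open neighbourhood of this subarc. We take the $O_e$ pairwise disjoint, within $\theta$ of $e$, and disjoint from the balls about the other vertices.

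The preimages of these sets are open and connected, so any two of their points are joined in them by a simple broken geodesic. Choose a connected finite union of geodesics $H_v\subset f^{-1}(B_v)$ that contains $P\cap f^{-1}(v)$ and meets $f^{-1}(O_e)$ for every edge $e$ at $v$. For $e=vw$, choose a simple broken geodesic $H_e\subset f^{-1}(O_e)$ from $H_v$ to $H_w$ that meets them only in its ends. Let $H\supset P$ be the union of all $H_v$ and $H_e$.

Define $\varphi\colon H\to\mathbb R^m$ to be $\iota(v)$ on $H_v$. Along $H_e$, let it pass linearly from $\iota(v)$ to $\iota(w)$ on a segment in the interior of one geodesic piece, and let it be constant before and after. Then $\varphi$ is locally Lipschitz, hence Lipschitz, and $|\varphi-g|=O(\theta)$. By following paths in $\Gamma$, we can join any $z,z'\in H$ by a path in $H$ whose $\varphi$-image has length at most $d_Y(f(z),f(z'))+O(\theta)$. These paths can be chosen with uniformly bounded lengths in $Z$.

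*The metric.* Extend $\varphi$ to an $M'$-Lipschitz map on $Z$, and put
$$t=\frac{\theta}{M+M'},\qquad u=\max\{0,\,1-d_Z(\cdot,H)/t\},\qquad h=g+u(\varphi-g).$$
On the support of $u$ we have $|\varphi-g|=O(\theta)$. So $h$ is Lipschitz, equals $\varphi$ on $H$, and satisfies $|h-\iota f|=O(\theta)$. In particular,
$$|h(x)-h(y)|=d_Y(f(x),f(y))+O(\theta).\tag{5.1}$$

A shortest path from a point of $Z$ to $H$ has length at most $\theta/M$, so its $g$-image has length at most $\theta$. Along this path, $u$ is monotone and vanishes outside a final piece of length at most $t$. Hence the variation of $u(\varphi-g)$ is at most $(M+M')t+O(\theta)$, and the $h$-image of the path has length $O(\theta)$.

Combining such paths with those in $H$ and using (5.1), we can join any $x,y\in Z$ by a path whose $h$-image has length at most $d_Y(f(x),f(y))+O(\theta)$. The lengths of these paths in $Z$ are bounded by some $L>0$. Define
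$$d'(x,y)=\inf_\gamma\Bigl(\operatorname{length}(h\circ\gamma)+\frac\theta L\operatorname{length}(\gamma)\Bigr),$$
where $\gamma$ runs over the rectifiable paths from $x$ to $y$. This is a length metric that is bi-Lipschitz equivalent to $d_Z$. The paths just constructed and (5.1) show that $d'(x,y)=d_Y(f(x),f(y))+O(\theta)$. It remains to choose $\theta$ small. ∎

*Proof of Theorem 1.3.* Clearly 3) implies 1).

Assume 1). Since $e_j(X)$ is non-increasing and summable, $je_j(X)\to0$, and so $E_c\to0$. The maps $\pi_c$ of the Main Theorem define a continuous map from $X$ to the inverse limit of the $Y_c$. It is surjective by compactness, and it is injective because the distortions tend to zero. This proves 2).

Assume 2). Write $X=\varprojlim Y_i$ with surjective projections $p_i$ and with $Y_i\in\mathcal D(c_i)$. We may assume that $Y_0$ is a point, that $0=c_0<c_1<\dots$, and that $(a_c)$ is non-increasing. Fix a metric $\rho$ on $X$ and numbers $\delta_i\to0$ such that the fibres of $p_i$ have $\rho$-diameter less than $\delta_i$.

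We choose length metrics $d_i$ on $Y_i$ and numbers $\eta_i>0$ inductively. Given $d_i$, compactness allows us to choose $\eta_i\le a_{c_{i+1}}$, with $\eta_i\le\eta_{i-1}/2$ if $i\ge1$, such that
$$\rho(x,y)\ge\delta_i\quad\Longrightarrow\quad d_i(p_i(x),p_i(y))>2\eta_i.\tag{5.2}$$
By Lemma 5.2 we can then choose $d_{i+1}$ within $\eta_i$ of the pull-back of $d_i$.

The pull-backs of the $d_i$ to $X$ converge uniformly to a continuous pseudometric $d$, which differs from the $i$-th of them by at most $2\eta_i$. By (5.2), $d$ is a metric, and by compactness it induces the topology of $X$. Moreover $d_{GH}((X,d),(Y_i,d_i))\le\eta_i$, so $d$ is a length metric. Lemma 5.1 gives $(Y_i,d_i)\in\mathcal D(c_i)$. For $c_i\le c<c_{i+1}$ we conclude that $e_c(X)\le\eta_i\le a_c$. ∎

### 5.2 Sharpness

*Proof of Proposition 1.4.* For 1), glue two round unit spheres along a geodesic segment of length one. The resulting space $X$ is simply connected. It has no local cut point, so it is not a 2-point identification of a Peano space. It is cyclicly connected and not a surface, so it is not a generalized cactoid. Hence $X\notin\mathcal D$.

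Gluing the spheres only at $m+1$ equally spaced points of the segment, including its ends, gives a space in $\mathcal D(2m)$. Distances within each sphere are the same as in $X$, and distances between the spheres increase by at most $1/m$. Thus $e_{2m}(X)\le1/(2m)$, which proves 1).

For 2) and 3), let $I$ be a compact interval with closed subintervals $I_0,I_1,\dots$ of lengths $0<\ell_i\le a_{2i+1}$. Let $X$ be the compact length space obtained by attaching, for each $i$, an arc $A_i$ of length $\ell_i$ to the two ends of $I_i$. The graph $I\cup A_0\cup\dots\cup A_{m-1}$ is isometrically embedded, is $a_{2m+1}$-dense, and belongs to $\mathcal D(2m)$. Hence $e_c(X)\le a_c$ for all $c$.

We claim that a monotone map $\pi\colon X\to Y\in\mathcal D(c)$ is non-constant on at most $c/2$ of the arcs $A_i$. Let $Y$ arise from a generalized cactoid $G$ by $k\le c/2$ identifications, and consider $n$ arcs on which $\pi$ is not constant. Removing from such an arc $A_i$ the fibres of its ends leaves a non-empty open interval $J_i$, which is a union of fibres. So $\pi(J_i)$ is open in $Y$ and homeomorphic to $\mathbb R$. Choose $y_i\in\pi(J_i)$ different from the identification points. The complement of the $n$ points $y_i$ in $Y$ is connected, because its preimage in $X$ is connected.

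The corresponding points of $G$ have neighbourhoods homeomorphic to $\mathbb R$. They therefore lie in no maximal cyclic subset, and hence on no Jordan curve. If we remove them one by one, each removal disconnects the component containing the point. So their complement in $G$ has at least $n+1$ components. Each identification lowers the number of components by at most one. Thus $n\le k$, and the claim follows.

If $\sum a_c=\infty$, take $I=[0,1]$. Split the indices into finite blocks on each of which $\sum a_{2i+1}\ge1$, and let the intervals $I_i$ of each block tile $I$. By the claim, every monotone map onto a space in $\mathcal D$ is constant on all arcs of some block, so it identifies $0$ and $1$. On the other hand, the projections of an inverse limit as in Theorem 1.3 separate points. They are also monotone, because their fibres are inverse limits of continua. This proves 2).

If $\sum a_c<\infty$, take $\ell_i=a_{2i+1}$ and $I=[0,\sum\ell_i]$, and place the intervals $I_i$ consecutively. A monotone 1-Lipschitz map onto a space in $\mathcal D(c)$ collapses all but at most $\lfloor c/2\rfloor$ of the arcs. It therefore decreases the distance between the ends of $I$ by at least
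$$\sum_{i\ge\lfloor c/2\rfloor}a_{2i+1}\ge\frac12\sum_{j>c}a_j.$$
This proves 3). ∎
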